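\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}
\usepackage[noabbrev]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\crefname{theorem}{Theorem}{Theorems}
\crefname{proposition}{Proposition}{Propositions}
\crefname{lemma}{Lemma}{Lemmas}
\crefname{definition}{Definition}{Definitions}
\crefname{section}{Section}{Sections}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Lattice Paths with No Large Symmetric Subset}
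\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let \(M_d(n)\) be the largest \(m\) such that every \(n\)-step path in \(\Z^d\) along standard basis vectors has a centrally symmetric set of at least \(m\) vertices. Verbitsky showed that \(M_2(n)\) lies between constant multiples of \(\log n\) and \(\sqrt n\). We prove that its growth is polylogarithmic, and that neither bound has the right order:
\[
        (\log n)^{1+\log_32-o(1)}\le M_2(n)\le(\log n)^{2+o(1)}.
\]
For large \(d\), we place \(M_d(n)\) between two powers of \(\log n\) whose exponents are both asymptotic to \(1/\log_2d\).
\end{abstract}

\section{Introduction}

A finite set \(S\subseteq\Z^d\) is \emph{symmetric} if \(S=z-S\) for some \(z\in\Z^d\). By an \emph{\(n\)-step path} in \(\Z^d\) we mean a sequence of vertices \(P_0,\ldots,P_n\) in which every difference \(P_x-P_{x-1}\) is a standard basis vector. Let \(M_d(n)\) be the largest \(m\) such that the vertex set of every \(n\)-step path in \(\Z^d\) has a symmetric subset with at least \(m\) elements.

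The search for large symmetric subsets is a Ramsey-type form of Sidon's problem, since the largest subset of \(V\) symmetric about \(z/2\) has one element for each representation of \(z\) as an ordered sum of two elements of \(V\). Banakh, Verbitsky and Vorobets studied the question for colorings \cite{BVV2000}, and Martin and O'Bryant for dense subsets of an interval \cite{MartinOBryant2007}. In those settings, averaging already produces a symmetric subset of positive density. A path is much thinner: it has \(n+1\) vertices, and in the plane their sums may take on the order of \(n^2\) values.

The problem for paths was introduced by Verbitsky \cite{Verbitsky2000}; see also \cite{Verbitsky2003}. A theorem of Dekking gives an infinite planar path with no five-term arithmetic progression \cite{Dekking1979}. Verbitsky showed that symmetric sets, which generalize progressions, cannot be kept bounded in this way. He proved in 2000 that
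\begin{equation}\label{eq:verbitsky}
        2\ln n-O(1)\le M_2(n)\le(7+o(1))\sqrt n,
\end{equation}
using Sidon sequences for the upper bound. This left an exponential gap, and in particular left open whether every path has a symmetric subset of polynomial size. We know of no later improvement to the order of either bound.

More is known about collinear vertices. Long planar paths contain many of them \cite{GerverRamsey1979,KorskyPlanar}. In higher dimensions, Korsky constructed paths of length doubly exponential in \(d\) without a collinear triple \cite{KorskyLong}, and infinite paths of this kind are now known for \(d\ge6\) \cite{CambieKalviainen,CKS}. Large symmetric subsets, by contrast, are unavoidable in every dimension.

We show that \(M_2(n)\) is polylogarithmic and improve both sides of \eqref{eq:verbitsky}.

\begin{theorem}\label{thm:main}
There are absolute constants \(c,C>0\) such that
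\begin{equation}\label{eq:main}
        c\left(\frac{\log n}{\log\log n}\right)^{1+\log_32}
        \le M_2(n)\le
        C(\log n\,\log\log n)^2
\end{equation}
whenever \(n\) is large enough.
\end{theorem}

Here \(1+\log_32=1.6309\ldots\). Thus \(M_2(n)=(\log n)^{\Theta(1)}\). We do not determine the exact exponent in the plane. As the dimension grows, our upper and lower exponents agree asymptotically.

\begin{theorem}\label{thm:higher}
For every \(d\ge240\) there are constants \(c_d,C_d>0\) such that, for all large \(n\),
\begin{equation}\label{eq:higher}
        c_d(\log n)^{1/\log_2(d+1)}
        \le M_d(n)\le
        C_d(\log n)^{1/\log_2(d/120)}.
\end{equation}
The lower bound holds for every \(d\ge2\).
\end{theorem}

There is also a consequence for words. For fixed \(d\ge240\) and large \(k\), the longest word on \(d\) letters that avoids the \(k\)th Zimin pattern in the abelian sense has length \(2^{(\Theta(d))^k}\). In the earlier lower bounds, the base of the inner exponential was \(2\).

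For the planar upper bound, we round a sum of independent random piecewise linear functions, one for each dyadic scale. The slope of the sum must stay in \([0,1]\), so the amplitudes must have bounded total. We distribute them like the marks on a ruler, so that every run of \(h\) consecutive scales contains an amplitude of order at least \(h/(\log n\log\log n)\). The probability that a given set of positions belongs to a symmetric subset is then bounded by a product over its gaps. These products can be summed over all sets by splitting at a gap of the largest scale.

The planar lower bound multiplies two gains. A slightly biased random descent through the dyadic intervals finds many pieces of the path that are nearly straight and nearly parallel, with aspect ratio \(\lambda\asymp\log n/\log\log n\). A cube lemma then selects a symmetric arrangement of about \(\lambda^{\log_32}\) such pieces. Each piece contributes a constant multiple of \(\lambda\) to the average number of representations of a sum near the common center.

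\Cref{sec:cubes} proves the cube lemma, and \cref{sec:flat} deduces the planar lower bound. \Cref{sec:probability} analyzes the random function, and \cref{sec:summation} completes the proof of \cref{thm:main}. \Cref{sec:iteration} treats higher dimensions, and \cref{sec:zimin} gives the application to words. Throughout, \(c\) and \(C\) denote positive constants that may change from line to line; they are absolute unless they carry a subscript.

\section{Sums and a Cube Lemma}\label{sec:cubes}

For a finite set \(V\subseteq\Z^d\) and \(z\in\Z^d\), put
\[
        r_V(z)=\#\{(P,Q)\in V^2:P+Q=z\}=|V\cap(z-V)|.
\]
The set \(V\cap(z-V)\) is the largest subset of \(V\) symmetric about \(z/2\). Hence \(M_d(n)\) is the minimum of \(\max_zr_V(z)\) over the vertex sets \(V\) of \(n\)-step paths. It is nondecreasing in \(n\).

After a translation and the change of coordinates \((a,b)\mapsto(a+b,b)\), a planar path becomes the graph of a function
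\begin{equation}\label{eq:path-function}
        f:\{0,\ldots,n\}\to\Z,
        \qquad
        f(x+1)-f(x)\in\{0,1\},
\end{equation}
and every such graph arises from a path. The quantity to be estimated is therefore
\begin{equation}\label{eq:representations}
        r_f(s,t)=\#\{(x,y):x+y=s,\ f(x)+f(y)=t\}.
\end{equation}

If \(S=z-S\), then \(S\cup(S+v)\) is symmetric about \((z+v)/2\). Repeated doubling of this kind underlies the cube lemmas of Hilbert and Szemer\'edi \cite{Hilbert1892,Szemeredi1969}. We need a weighted version, because our set of indices will be large only for a nonuniform measure. A \emph{dyadic interval of level \(e\)} is a set of the form \(\{i2^e,\ldots,(i+1)2^e-1\}\).

\begin{lemma}[Weighted cube lemma]\label{lem:cube}
Let \(K\ge2\) and \(1/2\le\gamma\le1\). Let \(\nu\) be a probability measure on \(\{0,\ldots,2^\ell-1\}\) such that
\begin{equation}\label{eq:spread}
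        \nu(\{a\})\le2^{-\gamma e}\nu(I)
\end{equation}
whenever \(a\) lies in a dyadic interval \(I\) of level \(e\le\ell\). Let \(A\subseteq\{0,\ldots,2^\ell-1\}\) satisfy \(\nu(A)\ge1/K\), and let \(Q_a\), for \(a\in A\), be distinct points of \(\Z^d\). Suppose that, for every \(e\le\ell\),
\begin{equation}\label{eq:few-differences}
        \#\{Q_b-Q_a:a,b\in A,\ 0<b-a<2^e\}\le K2^{de}.
\end{equation}
There is a constant \(C_d\) such that \(V=\{Q_a:a\in A\}\) has a symmetric subset of size \(2^J\) for every integer \(J\ge0\) with
\begin{equation}\label{eq:cube-condition}
        C_d(1+d/\gamma)^J\log_2K\le\ell.
\end{equation}
\end{lemma}

\begin{proof}
Put \(B=1+d/\gamma\ge2\), and define
\[
        E_0=\log_2K,
        \qquad
        e_j=\left\lceil\frac{E_j+2j+2}{\gamma}\right\rceil,
        \qquad
        E_{j+1}=E_j+1+\log_2K+de_j.
\]
Then \(E_{j+1}\le BE_j+O_d((j+1)\log_2K)\). Since \(\sum_j(j+1)2^{-j}\) converges, both \(E_j\) and \(e_j\) are \(O_d(B^j\log_2K)\). With a suitable \(C_d\), condition \eqref{eq:cube-condition} therefore gives \(e_j\le\ell\) for all \(j<J\).

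For \(0\le j\le J\), we construct a symmetric set \(S_j\) of size \(2^j\) and a set \(A_j\subseteq A\) such that
\begin{equation}\label{eq:cube-invariant}
        \nu(A_j)\ge2^{-E_j}
        \qquad\text{and}\qquad
        Q_a+S_j\subseteq V\quad(a\in A_j).
\end{equation}
Start with \(S_0=\{0\}\) and \(A_0=A\).

Given \(S_j\) and \(A_j\), discard the last \(4^j+1\) elements of \(A_j\) in each dyadic interval of level \(e_j\), or all of them if there are fewer. By \eqref{eq:spread}, the discarded elements have total measure at most
\[
        (4^j+1)2^{-\gamma e_j}\le2^{-E_j-1}.
\]
Each remaining \(a\) is followed in its interval by more than \(4^j\ge|S_j-S_j|\) elements \(b\in A_j\). For one of them, the vector \(v_a=Q_b-Q_a\) lies outside \(S_j-S_j\). By \eqref{eq:few-differences}, the map \(a\mapsto v_a\) takes a single value \(v\) on a set \(A_{j+1}\) of measure at least
\[
        \frac{2^{-E_j-1}}{K2^{de_j}}=2^{-E_{j+1}}.
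\]
The set \(S_{j+1}=S_j\cup(S_j+v)\) is symmetric and has size \(2^{j+1}\). For \(a\in A_{j+1}\), its translate by \(Q_a\) is \((Q_a+S_j)\cup(Q_b+S_j)\subseteq V\). This proves \eqref{eq:cube-invariant}. Finally, \(A_J\) is nonempty, so \(V\) contains a translate of \(S_J\).
\end{proof}

The uniform measure gives a bound in every dimension.

\begin{proposition}\label{prop:general-lower}
For every \(d\ge2\) and all large \(n\), we have \(M_d(n)\ge c_d(\log n)^{1/\log_2(d+1)}\).
\end{proposition}

\begin{proof}
Apply \cref{lem:cube} to the first \(2^\ell\) vertices of a path, where \(\ell=\floor{\log_2n}\), with \(\nu\) uniform, \(\gamma=1\) and \(K=2\). If \(0<b-a<2^e\), then each coordinate of \(P_b-P_a\) lies in \(\{0,\ldots,2^e-1\}\), so \eqref{eq:few-differences} holds. The largest admissible \(J\) satisfies \((d+1)^J\ge c_d\ell\), which gives the claim.
\end{proof}

\section{Flat Intervals and the Planar Lower Bound}\label{sec:flat}

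Let \(n=2^L\), and let \(f\) satisfy \eqref{eq:path-function}. For \(0\le k\le L\), let \(f_k\) be the piecewise linear function that interpolates \(f\) at the multiples of \(2^k\). For a dyadic interval \(I\subseteq\{0,\ldots,n-1\}\) of level \(k\) with first element \(x_I\), define
\[
        u(I)=\frac{f(x_I+2^k)-f(x_I)}{2^k}\in[0,1],
        \qquad
        \beta(I)=4^{-k}\sum_{x\in I}|f(x)-f_k(x)|.
\]
Thus \(u(I)\) is the slope of the chord over \(I\), and \(2^k\beta(I)\) is the mean vertical distance from the graph to that chord.

We locate intervals with small \(\beta(I)\) by favoring the half with the larger slope. This is an elementary dyadic form of the idea behind Bourgain's theorem on points of finite variation \cite{Bourgain1993}.

\begin{lemma}[Biased descent]\label{lem:descent}
Let \(0<\varepsilon\le1/3\). Starting from \(I_L=\{0,\ldots,n-1\}\), let \(I_{k-1}\) be the half of \(I_k\) with the larger slope with probability \((1+\varepsilon)/2\), and the other half otherwise; in a tie, favor the left half. Then
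\begin{equation}\label{eq:total-flatness}
        \sum_{k=1}^L\E[\beta(I_k)]\le\frac2\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
The halves of an interval \(I\) have slopes \(u(I)\pm\delta(I)\) for some \(\delta(I)\ge0\). Consequently
\[
        \E[u(I_{k-1})]-\E[u(I_k)]=\varepsilon\,\E[\delta(I_k)].
\]
All slopes lie in \([0,1]\), so summing over \(k\) gives
\begin{equation}\label{eq:total-variation}
        \sum_{k=1}^L\E[\delta(I_k)]\le\frac1\varepsilon.
\end{equation}

On an interval \(I'\) of level \(i\ge1\), we have \(|f_{i-1}-f_i|\le2^{i-1}\delta(I')\). Since \(f_0=f\) at the integers, every interval \(I\) of level \(k\) satisfies
\[
        \beta(I)\le\frac12\sum_{j=0}^{k-1}4^{-j}
        \sum_{\substack{I'\subseteq I\\ I'\text{ of level }k-j}}\delta(I').
\]
Each transition of the descent has probability at least \(1/3\). The inner sum is therefore at most \(3^j\,\E[\delta(I_{k-j})\mid I_k=I]\), and
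\[
        \E[\beta(I_k)]\le\frac12\sum_{j=0}^{k-1}\left(\frac34\right)^j\E[\delta(I_{k-j})].
\]
Summing over \(k\) and using \eqref{eq:total-variation} proves \eqref{eq:total-flatness}.
\end{proof}

We now apply the cube lemma with whole intervals in the role of points.

\begin{proposition}[Planar lower bound]\label{prop:planar-lower}
If \(L\) is large enough, then
\[
        M_2(2^L)\ge c\left(\frac{L}{\log L}\right)^{1+\log_32}.
\]
\end{proposition}

\begin{proof}
Fix \(f\) as above, and put
\[
        \varepsilon=\frac1{\log L},
        \qquad
        \lambda=\floor{\frac{\varepsilon L}{16}}.
\]

\emph{Flat parallel pieces.}
There are at least \(L/4\) integers in \([L/3,2L/3]\). By \cref{lem:descent}, one of them, say \(k\), satisfies \(\E[\beta(I_k)]\le8/(\varepsilon L)\). Markov's inequality gives \(\beta(I_k)\le1/\lambda\) with probability at least \(1/2\).

Put \(\ell=L-k\ge L/3\). For \(0\le a<2^\ell\), let \(D_a\) be the interval of level \(k\) starting at \(a2^k\), and set \(\nu(\{a\})=\Prob(I_k=D_a)\). Divide the range of slopes into \(\lambda\) equal parts. The most likely part yields a number \(u\in[0,1]\) and a set \(A\) with \(\nu(A)\ge1/(2\lambda)\) such that
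\begin{equation}\label{eq:flat-parallel}
        \beta(D_a)\le\frac1\lambda,
        \qquad
        |u(D_a)-u|\le\frac1\lambda
        \qquad(a\in A).
\end{equation}

Let \(T=2^k/\lambda\ge1\), and record the position of each piece by
\[
        Q_a=(a,y_a),
        \qquad
        y_a=\floor{\frac{f(a2^k)-ua2^k}{T}}.
\]
For \(a\in A\), call \(x\in D_a\) \emph{good} if \(|f(x)-f_k(x)|\le2T\). By the first inequality in \eqref{eq:flat-parallel}, at least half of the elements of \(D_a\) are good. Replacing \(u(D_a)\) by \(u\) costs at most \(T\), and the floor costs at most another \(T\). Hence every good \(x\in D_a\) satisfies
\begin{equation}\label{eq:good-point}
        |f(x)-ux-Ty_a|\le4T.
\end{equation}

\emph{A symmetric arrangement of pieces.}
Each transition of the descent has probability at most \((1+\varepsilon)/2\), so \eqref{eq:spread} holds with \(\gamma=1-\log_2(1+\varepsilon)\). The function \(f(x)-ux\) is \(1\)-Lipschitz. If \(0<b-a<2^e\), it follows that
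\[
        |y_b-y_a|\le\lambda(b-a)+1\le\lambda2^e.
\]
Thus \cref{lem:cube} applies with \(d=2\) and \(K=3\lambda\).

We have \(1+2/\gamma=3+O(1/\log L)\), so \((1+2/\gamma)^J\le C3^J\) for \(J\le\log_3L\). Since \(\log_2K=O(\log L)\), condition \eqref{eq:cube-condition} holds for some \(J\) with \(3^J\ge cL/\log L\). We obtain a set \(S\subseteq\{Q_a:a\in A\}\) and a point \((p,q)\in\Z^2\) with
\begin{equation}\label{eq:many-pieces}
        S=(p,q)-S,
        \qquad
        |S|=2^J\ge c\left(\frac{L}{\log L}\right)^{\log_32}.
\end{equation}

\emph{Counting representations.}
Consider the ordered pairs \((x,x')\) such that \(x\in D_a\) and \(x'\in D_{p-a}\) are good for some \(Q_a\in S\). There are at least \(|S|4^{k-1}\) of them. The sum \(x+x'\) lies in \([p2^k,(p+2)2^k)\), so it takes at most \(2^{k+1}\) values. Since \(y_a+y_{p-a}=q\), the estimate \eqref{eq:good-point} gives
\[
        |f(x)+f(x')-u(x+x')-Tq|\le8T.
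\]
For each value of \(x+x'\), this leaves at most \(17T\) values of \(f(x)+f(x')\). Some \((s,t)\) therefore satisfies
\[
        r_f(s,t)\ge\frac{|S|4^{k-1}}{2^{k+1}\cdot17T}=\frac{\lambda|S|}{136}.
\]
The proposition follows from \eqref{eq:many-pieces} and \(\lambda\ge cL/\log L\).
\end{proof}

\section{Joint Probability Bounds for a Random Function}\label{sec:probability}

We turn to the construction. In this section and the next, \(n\) is large and
\[
        L=\floor{\log_2(2n)},
        \qquad
        \Lambda=1+\log_2(L+1),
        \qquad
        \eta=\frac1{4(L+1)\Lambda}.
\]
For \(0\le k\le L\), let \(a_k\) be \(\eta\) times the largest power of \(2\) dividing \(k+1\).

\begin{lemma}[Ruler amplitudes]\label{lem:ruler}
We have \(\sum_{k=0}^La_k\le1/4\). Among any \(h\ge1\) consecutive elements of \(\{0,\ldots,L\}\), there is a \(k\) with \(a_k\ge\eta h/2\).
\end{lemma}

\begin{proof}
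The value \(\eta2^j\) occurs at most \((L+1)/2^j\) times, and at most \(\Lambda\) values of \(j\) occur. This proves the first claim. For the second, any \(h\) consecutive integers include a multiple of \(2^{\floor{\log_2h}}\ge h/2\).
\end{proof}

Let \(\xi_{k,j}\), for \(0\le k\le L\) and \(j\in\Z\), be independent and uniform on \([-1,1]\). Put \(w_k=2^{k-2}\). Let \(W_k:\R\to\R\) be linear between consecutive points of \(w_k\Z\), with
\[
        W_k(jw_k)=w_k\xi_{k,j},
\]
and define
\begin{equation}\label{eq:random-function}
        F(x)=\frac x2+\sum_{k=0}^La_kW_k(x).
\end{equation}
Each \(W_k\) is \(2\)-Lipschitz and bounded by \(w_k\le n\). By \cref{lem:ruler}, every outcome satisfies
\begin{equation}\label{eq:F-bounds}
        0\le F(x+1)-F(x)\le1,
        \qquad
        |F(x)-x/2|\le n.
\end{equation}
In particular, \(f=\floor F\) satisfies \eqref{eq:path-function}.

Fix an integer \(s\in[0,2n]\), and put \(G(x)=F(x)+F(s-x)\). We shall bound the probability that \(G\) is close to a given value at several points. The bound depends on how much smaller each gap between these points is than the larger gaps around it.

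\begin{definition}\label{def:depth}
Let \((k_1,\ldots,k_m)\) be a sequence in \(\{0,\ldots,L\}\). For an index \(i\), let \(i^-\) be the largest index below \(i\) with \(k_{i^-}\ge k_i\), and let \(i^+\) be the smallest index above \(i\) with \(k_{i^+}>k_i\). If \(i^-\) does not exist, call \(i\) a \emph{record} and put \(h_i=1\). Otherwise put
\[
        h_i=\min\{k_{i^-},k_{i^+}\}-k_i+1,
\]
where \(k_{i^+}=\infty\) if \(i^+\) does not exist. We call \(h_i\) the \emph{depth} of \(i\).
\end{definition}

The proof of the next estimate uses successive conditional variances, as in Berman's method of local nondeterminism \cite{Berman1973}.

\begin{proposition}[Joint probability bound]\label{prop:joint}
Let \(x_1<\cdots<x_m\) be integers in \((s/2,n]\), put \(x_0=s/2\), and define \(k_i\in\{0,\ldots,L\}\) by
\begin{equation}\label{eq:gap-scales}
        2^{k_i-1}\le x_i-x_{i-1}<2^{k_i}.
\end{equation}
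Let \(h_1,\ldots,h_m\) be the depths of this sequence. There is an absolute constant \(C_1\ge1\) such that, for every \(t\in\R\),
\begin{equation}\label{eq:joint}
        \Prob\bigl(|G(x_i)-t|\le1\text{ for }1\le i\le m\bigr)
        \le\prod_{i=1}^m\frac{C_1}{\eta h_i2^{k_i}}.
\end{equation}
\end{proposition}

\begin{proof}
Order the indices by writing \(j\prec i\) if \(k_j>k_i\), or if \(k_j=k_i\) and \(j<i\). An index \(j\prec i\) satisfies either \(j\le i^-\) or \(j\ge i^+\).

\emph{Moving one value.}
Fix \(i\). By \cref{lem:ruler}, choose \(k\) with
\[
        k_i\le k\le k_i+h_i-1,
        \qquad
        a_k\ge\eta h_i/2,
\]
and write \(w=w_k\). If \(i\) is a record, then \(k=k_i\). In every case, \(k\le k_{i^-}\) and \(k\le k_{i^+}\) whenever these indices exist. It then follows from \eqref{eq:gap-scales} that
\begin{equation}\label{eq:room}
        x_{i^-}-x_{i^--1}\ge2w,
        \qquad
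        x_{i^+}-x_i\ge2w.
\end{equation}
We construct a function \(\psi\), linear between consecutive points of \(w\Z\), such that
\begin{equation}\label{eq:test-function}
        \psi=0\text{ on }(-\infty,s/2],
        \qquad
        \psi(x_j)=0\quad(j\prec i),
        \qquad
        \psi(x_i)\ge2^{k_i-2}.
\end{equation}

Suppose first that \(i\) is a record or that \(x_i-x_{i^-}\ge2w\). Let \(\psi\) equal \(w\) at the two grid points \(w\floor{x_i/w}\) and \(w\floor{x_i/w}+w\), and \(0\) at the other grid points. Then \(\psi(x_i)=w\), and \(\psi\) vanishes outside \((x_i-2w,x_i+2w)\). For a record, \(x_i-x_0\ge2^{k_i-1}=2w\). In both subcases, \eqref{eq:test-function} now follows from \eqref{eq:room}.

Suppose instead that \(x_i-x_{i^-}<2w\). Let \(\psi(y)=y-x_{i^-}\) at the grid points \(y\) in \((x_{i^-}-w,x_i+w)\), and let \(\psi=0\) at the other grid points. The formula \(\psi(y)=y-x_{i^-}\) then holds throughout \([x_{i^-},x_i]\). In particular, \(\psi(x_{i^-})=0\) and \(\psi(x_i)\ge2^{k_i-1}\). Also, \(\psi\) vanishes outside \((x_{i^-}-2w,x_i+2w)\), so \eqref{eq:room} again gives \eqref{eq:test-function}.

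Let \(v_i\) be the vector whose \((k,j)\)-coordinate is \(\psi(jw)/w\), with zero coordinates at all other scales. In either case, \(v_i\) has at most four nonzero coordinates, each of absolute value at most \(3\). Hence \(\|v_i\|_2\le6\).

Write \(G(x_j)=s/2+\langle b_j,\xi\rangle\), where \(b_j\) is a deterministic vector of finite support. Adding \(v_i\) to \(\xi\) adds \(a_k\psi\) to \(F\). Since \(s-x_j<s/2\) for every \(j\ge1\), the properties in \eqref{eq:test-function} give
\begin{equation}\label{eq:triangular}
        \langle b_j,v_i\rangle=0\quad(j\prec i),
        \qquad
        \langle b_i,v_i\rangle\ge\frac{\eta h_i2^{k_i}}8.
\end{equation}

\emph{Comparison with a Gaussian vector.}
Let \(\Omega\) be the union of the supports of \(v_1,\ldots,v_m\), so that \(|\Omega|\le4m\). Condition on all coordinates of \(\xi\) outside \(\Omega\), and let \(b_i'\) be the restriction of \(b_i\) to \(\Omega\). The event in \eqref{eq:joint} now says that each \(\langle b_i',\xi|_\Omega\rangle\) lies in a prescribed interval of length \(2\).

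The uniform density on \([-1,1]\) is at most three times the standard Gaussian density. At the cost of a factor \(3^{4m}\), we may therefore replace \(\xi|_\Omega\) by a standard Gaussian vector \(\zeta\in\R^\Omega\). Given the values \(\langle b_j',\zeta\rangle\) for \(j\prec i\), the variable \(\langle b_i',\zeta\rangle\) is Gaussian with standard deviation
\[
        \sigma_i=\operatorname{dist}\bigl(b_i',\operatorname{span}\{b_j':j\prec i\}\bigr)
        \ge\frac{\langle b_i,v_i\rangle}{\|v_i\|_2}
        \ge\frac{\eta h_i2^{k_i}}{48},
\]
by \eqref{eq:triangular}. It falls in an interval of length \(2\) with conditional probability at most \(1/\sigma_i\). Multiplying these bounds in the order \(\prec\) proves \eqref{eq:joint} with \(C_1=48\cdot3^4\).
\end{proof}

\section{Summation over Scales}\label{sec:summation}

The factor \(2^{k_i}\) in \eqref{eq:joint} pays for the choice of a gap of a given scale. The next lemma shows that the depths pay for the choice of the scales, apart from a factor \(O(\Lambda)\) for each gap.

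\begin{lemma}[Sum over scale sequences]\label{lem:sequence-sum}
Put \(\tau=1/(4\Lambda)\). Then
\begin{equation}\label{eq:sequence-sum}
        \sum_{m\ge0}\ \sum_{(k_1,\ldots,k_m)\in\{0,\ldots,L\}^m}\ \prod_{i=1}^m\frac{\tau}{h_i}
        \le(1+2\tau)^{L+1}\le4n.
\end{equation}
\end{lemma}

\begin{proof}
Let \(U\) be a sequence with entries in \(\{0,\ldots,K\}\). Place an extra entry \(K\) in front of it, compute the depths in the longer sequence, and define the \emph{\(K\)-weight} of \(U\) to be the product of \(\tau/h_i\) over the entries of \(U\). Let \(T_K(m)\) be the total \(K\)-weight of all such sequences of length at most \(m\), including the empty sequence. We claim that
\begin{equation}\label{eq:block-weight}
        T_K(m)\le2
        \qquad(0\le K\le L,\ m\ge0).
\end{equation}

Split a nonempty \(U\) at the first occurrence of its maximum \(j\), and write \(U=(U',j,U'')\). The displayed entry \(j\) has depth \(K-j+1\), and the entries of \(U''\) contribute exactly the \(j\)-weight of \(U''\).

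The entries of \(U'\), which are all smaller than \(j\), likewise contribute the \(j\)-weight of \(U'\). Indeed, for an index \(i\) of \(U'\), the minimum in \cref{def:depth} has the same value in \((K,U',j,U'')\) as in \((j,U')\). In both sequences it equals \(j\) if neither \(i^-\) nor \(i^+\) lies in \(U'\), and otherwise it is the minimum over those of the two indices that do. Therefore
\[
        T_K(m+1)\le1+\tau\sum_{j=0}^K\frac{T_j(m)^2}{K-j+1}.
\]
Since \(T_K(0)=1\) and \(\sum_{h=1}^{L+1}1/h\le\Lambda\), induction on \(m\) proves \eqref{eq:block-weight}.

Now cut an arbitrary sequence just before each record. The values of the records are strictly increasing, and a record of value \(K\) is followed, up to the next record, by a sequence \(U\) with entries at most \(K\). The record contributes \(\tau\). The sequence \(U\) contributes its \(K\)-weight, because the next record exceeds \(K\) and so changes none of the minima. Each value \(K\) occurs as a record at most once. By \eqref{eq:block-weight}, the total is thus at most \((1+2\tau)^{L+1}\le2^{L+1}\le4n\).
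\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
The lower bound follows from \cref{prop:planar-lower} and monotonicity in \(n\).

For the upper bound, let \(F\) be the random function \eqref{eq:random-function}. For integers \(0\le s\le2n\) and \(|t|\le4n\), let \(N_{s,t}\) count the integers \(x\in(s/2,n]\) with
\[
        |F(x)+F(s-x)-t|\le1.
\]
Put \(\theta=\tau\eta/C_1\). The quantity \((1+\theta)^{N_{s,t}}\) is the sum of \(\theta^{|X|}\) over all subsets \(X\) of the integers counted by \(N_{s,t}\). At most \(\prod_i2^{k_i}\) sets \(\{x_1<\cdots<x_m\}\) have a given scale sequence in \eqref{eq:gap-scales}. Hence \cref{prop:joint,lem:sequence-sum} give
\[
        \E\left[(1+\theta)^{N_{s,t}}\right]
        \le\sum_{m\ge0}\ \sum_{k_1,\ldots,k_m}\ \prod_{i=1}^m\frac{C_1\theta}{\eta h_i}
        \le4n.
\]
By Markov's inequality, \((1+\theta)^{N_{s,t}}\ge n^4\) with probability at most \(4n^{-3}\). There are \(O(n^2)\) pairs \((s,t)\), so some outcome satisfies
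\begin{equation}\label{eq:all-centers}
        N_{s,t}\le\frac{4\log n}{\log(1+\theta)}\le CL^2\Lambda^2
\end{equation}
for all of them.

Fix this outcome and let \(f=\floor F\) on \(\{0,\ldots,n\}\). If \(f(x)+f(s-x)=t\), then
\[
        t\le F(x)+F(s-x)<t+2,
\]
and \(|t+1|\le4n\) by \eqref{eq:F-bounds}. Counting \(x>s/2\), \(x<s/2\) and \(x=s/2\) separately, we find that
\[
        r_f(s,t)\le2N_{s,t+1}+1.
\]
Since \(L=O(\log n)\) and \(\Lambda=O(\log\log n)\), the upper bound in \eqref{eq:main} follows from \eqref{eq:all-centers}.
\end{proof}

\section{Iteration in Higher Dimensions}\label{sec:iteration}

With more coordinates, far fewer scales are needed. We use \(\Theta(d)\) independent random coordinates to pass from a length \(R\) to a length \(R^{\Theta(d)}\), a device used by Korsky for collinear triples \cite{KorskyLong}. Here the coordinates are circular motions with random frequencies. Each stage only doubles the bound on a symmetric subset, and the same coordinates are reused at every second stage.

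Write \(\|\alpha\|\) for the distance from a real number \(\alpha\) to \(\Z\), and give \(\mathbb C^{3q}\) the maximum norm \(|\cdot|_\infty\).

\begin{lemma}[Two clusters]\label{lem:two-clusters}
Let \(q\ge1\) be an integer and let \(R>2^{360}\). There is a map \(\Phi:\R\to\mathbb C^{3q}\), bounded by \(R^{1/2}\) and with Lipschitz constant at most \(2\pi R^{-1/2}\), that has the following property. For every \(s\in\Z\), every \(z\in\mathbb C^{3q}\) and every interval \(I\) of length at most \(R^{q/9}\), the integers \(x\in I\) satisfying
\begin{equation}\label{eq:near-solution}
        |\Phi(x)+\Phi(s-x)-z|_\infty\le R^{1/4}
\end{equation}
can be covered by two intervals of length \(R\).
\end{lemma}

\begin{proof}
Choose \(\omega_1,\ldots,\omega_{3q}\) independently and uniformly from \([0,1/R]\). For an integer \(h\ge R\), each \(h\omega_i\) is uniform on an interval of length at least \(1\). Thus
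\begin{equation}\label{eq:resonance}
        \|h\omega_i\|\le R^{-1/8}
\end{equation}
has probability at most \(4R^{-1/8}\). The probability that some integer \(h\in[R,R^{q/9}]\) satisfies \eqref{eq:resonance} for at least \(q\) indices is at most
\[
        R^{q/9}\cdot2^{3q}\cdot(4R^{-1/8})^q=(32R^{-1/72})^q<1.
\]
Fix frequencies for which there is no such \(h\), and put
\[
        \Phi(x)=R^{1/2}\bigl(e^{2\pi\mathrm i\omega_1x},\ldots,e^{2\pi\mathrm i\omega_{3q}x}\bigr).
\]
The size and Lipschitz bounds are immediate.

The \(i\)th coordinate of \(\Phi(x)+\Phi(s-x)\) is
\[
        2R^{1/2}e^{\pi\mathrm i\omega_is}\cos(2\pi\alpha),
        \qquad
        \alpha=\omega_i(x-s/2).
\]
If \(x\) and \(x'\) both satisfy \eqref{eq:near-solution}, then the corresponding numbers \(\alpha\) and \(\alpha'\) obey
\[
        8\|\alpha-\alpha'\|\,\|\alpha+\alpha'\|
        \le|\cos(2\pi\alpha)-\cos(2\pi\alpha')|
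        \le R^{-1/4}.
\]
Hence one of \(\|\alpha\pm\alpha'\|\) is at most \(R^{-1/8}/2\).

If two intervals of length \(R\) do not suffice, there are three solutions \(x,x',x''\in I\) at mutual distances at least \(R\). Fix \(i\), and compare \(\alpha\) with both \(\alpha'\) and \(\alpha''\). Either \(\|\alpha-\alpha'\|\) or \(\|\alpha-\alpha''\|\) is at most \(R^{-1/8}/2\), or the plus sign occurs twice, in which case \(\|\alpha'-\alpha''\|\le R^{-1/8}\). So for each of the \(3q\) indices, one of the three distances satisfies \eqref{eq:resonance}. One distance does so for at least \(q\) indices, contrary to the choice of the frequencies.
\end{proof}

\begin{proof}[Proof of \cref{thm:higher}]
The lower bound is \cref{prop:general-lower}. For the upper bound, put
\[
        q=\floor{\frac{d-1}{12}},
        \qquad
        \rho=\frac q9\ge\frac d{120}\ge2.
\]
Let \(R_0>2^{360}\) be large in terms of \(d\), and define \(R_{j+1}=R_j^\rho\). For \(n>R_0\), let \(J\) be the least index with \(R_J\ge n\). Then \(\rho^{J-1}\le\log n\), so
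\begin{equation}\label{eq:number-of-stages}
        2^J\le2(\log n)^{1/\log_2(d/120)}.
\end{equation}

\emph{The path.}
Let \(\Phi_j\) be the map given by \cref{lem:two-clusters} for \(R=R_j\). For \(\epsilon\in\{0,1\}\), set
\[
        H_\epsilon(x)=\sum_{\substack{0\le j<J\\ j\equiv\epsilon\ (\mathrm{mod}\ 2)}}\bigl(\Phi_j(x)-\Phi_j(0)\bigr).
\]
The pair \((H_0,H_1)\) has \(12q\le d-1\) real coordinates. Use them as the first coordinates of a vector \(Y(x)\in\R^d\), pad with zeros, and choose the last coordinate so that the coordinate sum is \(0\). Put
\[
        X(x)=\frac xd(1,\ldots,1)+Y(x).
\]
If \(R_0\) is large, then \(\sum_j2\pi R_j^{-1/2}\le d^{-2}\). Each increment \(X(x)-X(x-1)\) then has nonnegative coordinates with sum \(1\).

We round \(X\) by the usual greedy rule; see \cite{Tijdeman1980} for a sharper method. Let \(P_0=0\), and obtain \(P_x\) from \(P_{x-1}\) by a step in a coordinate where \(X(x)-P_{x-1}\) is largest. That coordinate is positive, since the coordinate sum is \(1\). By induction, every coordinate of \(X(x)-P_x\) exceeds \(-1\). These coordinates sum to \(0\), so each has absolute value at most \(d\).

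\emph{Locating a symmetric subset.}
Fix \(z\in\Z^d\), let \(s\) be its coordinate sum, and let \(\mathcal X\) be the set of \(x\) for which \(z-P_x\) is a vertex. That vertex must be \(P_{s-x}\). By the rounding estimate, there are \(z_0,z_1\in\mathbb C^{3q}\) such that
\begin{equation}\label{eq:rounded-sum}
        |H_\epsilon(x)+H_\epsilon(s-x)-z_\epsilon|_\infty\le4d
        \qquad(x\in\mathcal X,\ \epsilon\in\{0,1\}).
\end{equation}
We show by downward induction on \(j\) that \(\mathcal X\) is covered by \(2^{J-j}\) intervals of length \(R_j\). This is clear for \(j=J\).

Let \(I\) be an interval of length \(R_{j+1}=R_j^{q/9}\), and use \eqref{eq:rounded-sum} with \(\epsilon\equiv j\pmod2\). The terms \(\Phi_i(x)+\Phi_i(s-x)\) with \(i\le j-2\) have total norm at most
\[
        2\sum_{i\le j-2}R_i^{1/2}\le4R_j^{1/8}.
\]
Those with \(i\ge j+2\) vary over \(I\) by a total of at most
\[
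        4\pi R_{j+1}\sum_{i\ge j+2}R_i^{-1/2}\le8\pi.
\]
Both estimates use \(\rho\ge2\). Consequently, on \(\mathcal X\cap I\), the vector \(\Phi_j(x)+\Phi_j(s-x)\) stays within
\[
        4d+4R_j^{1/8}+8\pi\le R_j^{1/4}
\]
of a fixed vector. By \cref{lem:two-clusters}, two intervals of length \(R_j\) cover \(\mathcal X\cap I\). This completes the induction.

Taking \(j=0\) gives \(|\mathcal X|\le2^J(R_0+1)\). Since \(z\) was arbitrary, the upper bound in \eqref{eq:higher} follows from \eqref{eq:number-of-stages}.
\end{proof}

\section{Long Words with No Abelian Zimin Pattern}\label{sec:zimin}

The \emph{Zimin patterns} are defined by \(Z_1=x_1\) and \(Z_{k+1}=Z_kx_{k+1}Z_k\). An \emph{abelian occurrence} of \(Z_k\) in a word is a factor divided into \(2^k-1\) nonempty blocks, one for each symbol of \(Z_k\), so that blocks belonging to the same variable have the same letter counts. Let \(g(k,d)\) be the least length that forces such an occurrence in every word on \(d\) letters.

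For fixed large \(d\), first-moment arguments of Tao, Jug\'e, and Carayol and G\"oller give \(\log_2\log_2g(k,d)\ge(1-o(1))k\) \cite{Tao2014,Juge2016,CarayolGoller2019}. Carayol and G\"oller also proved a doubly exponential upper bound. \Cref{thm:higher} shows that the coefficient of \(k\) is in fact \(\log_2d+O(1)\).

\begin{theorem}[Abelian Zimin patterns]\label{thm:zimin}
For every \(d\ge240\) and all large \(k\),
\begin{equation}\label{eq:zimin}
        c_d\left(\frac d{120}\right)^k\le\log_2g(k,d)\le(d+2)^k.
\end{equation}
\end{theorem}

\begin{proof}
Read a word as a path, with the \(i\)th letter standing for the \(i\)th basis vector. The pattern \(Z_k\) is a palindrome, so the displacement vectors of the blocks in an abelian occurrence read the same in both directions. The \(2^k\) endpoints of the blocks therefore form a symmetric set. Thus \(M_d(n)<2^k\) implies \(g(k,d)>n\). By \cref{thm:higher}, this applies to every large \(n\) with \(\log n\le c_d(d/120)^k\), which proves the lower bound.

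For the upper bound we use a pigeonhole argument, as in \cite{CarayolGoller2019}, keeping track of the length assigned to each variable. Define
\[
        N_1=1,
        \qquad
        B_k=\prod_{j=1}^k(N_j+1),
        \qquad
        N_{k+1}=(N_k+1)(B_k^d+1).
\]
We claim that every word of length \(N_k\) has an abelian occurrence of \(Z_k\) in which the blocks of \(x_j\) have length at most \(N_j\) for each \(j\). This is clear for \(k=1\).

Divide a word of length \(N_{k+1}\) into \(B_k^d+1\) pieces of length \(N_k+1\), and find such an occurrence in the first \(N_k\) letters of each piece. There are at most \(B_k^d\) possibilities for the letter counts of \(x_1,\ldots,x_k\), so two of the occurrences have the same counts. They are separated by at least one letter, and the factor between them serves as \(x_{k+1}\). This proves the claim.

Finally, \(N_{k+1}+1\le2B_k^{d+1}\), so \(2B_{k+1}\le(2B_k)^{d+2}\). Since \(2B_1=4\), we obtain
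\[
        \log_2g(k,d)\le\log_2(2B_k)\le2(d+2)^{k-1}\le(d+2)^k. \qedhere
\]
\end{proof}

\end{document}
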